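# Normal diffusion with disorder, global noise and arbitrary interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expansion of a condensate in a noisy quasiperiodic lattice has been described by an empirical law in which noise- and interaction-induced diffusion coefficients add up. Here we determine the long-time dynamics of the mean-field problem rigorously. The noise acts only on the overall amplitude and position of the quasiperiodic potential. It consists of a finite-state Markov modulation, which may be narrowband, and an arbitrarily weak white background. For every interaction strength and almost every realization of the noise, we prove that the wavepacket becomes Gaussian, that its squared width is $Dt+O(t^{1-a})$ with $a>0$, and that its participation ratio is $t^{1/2+o(1)}$. The coefficient $D$ is exactly that of the non-interacting system, and we bound it explicitly from both sides. The effects of self-trapping, and the enhancement of narrowband diffusion by interaction, are therefore transient in this model.

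---

A wavepacket localized by disorder can be released by noise or by interaction. D'Errico *et al.* [1] combined the two in a condensate expanding along a bichromatic lattice. They described its width $\sigma$ by

$$\frac{d\sigma^2}{dt}=D_{noise}+D_{int}(t),\tag{1}$$

with each term extracted from data in which the other mechanism is absent. Since $D_{int}$ decreases with the density, Eq. (1) predicts that the expansion ends up normal, with the non-interacting coefficient. The law was put forward as a conjecture. The simulations of Ref. [1] depart from it for self-trapped states and for narrowband noise.

Later numerical and approximate studies have addressed the dephasing of localized waves and breathers [2–4], noisy many-body localized chains [5], and the driven Harper model [6]. The proofs of wavepacket diffusion known to us concern linear equations. Following the solution for white noise [7], diffusion of the averaged density was proved for Markov noise with no static potential [8], a random one [9], or a periodic one [10]. Ref. [9] conjectures that the average is unnecessary. The theorems of Refs. [8–10] require the noises at any two sites to differ by a fixed amount. A modulated quasiperiodic potential violates this condition, because it nearly repeats itself. The condition matters: a fluctuating periodic potential leads in general to a superposition of Gaussians [11]. Nor is the interaction evidently negligible. At density $t^{-1/2}$ it could produce a velocity of order $t^{-1/2}$, as large as the diffusive one.

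In this work we prove normal diffusion when quasiperiodic disorder, global noise and interaction of any strength act together. The result holds for single realizations. It establishes the long-time prediction of Eq. (1), and extends it to the two regimes in which Eq. (1) was seen to fail.

## Results

**Dynamics in a noisy quasiperiodic lattice.** We use the nonlinear Aubry-André model of Ref. [1], with $\hbar$, the tunneling energy and the lattice spacing equal to one. Let $q_j=q_0+2\pi\gamma j$ and $n_j=|\psi_j|^2$, with $j\in\mathbb Z$ and $\sum_jn_j=1$. The evolution, in the Stratonovich sense, is

$$i\dot\psi_j=-\psi_{j+1}-\psi_{j-1}+\Big[\big(\Delta(\eta_t)+\sqrt{\kappa_1}\,\dot B_1\big)\sin q_j+\sqrt{\kappa_2}\,\dot B_2\cos q_j+\beta n_j\Big]\psi_j .\tag{2}$$

Here $B_1,B_2$ are two independent standard Brownian motions, shared by all sites. The first modulates the amplitude of the secondary lattice. The second describes, to first order, fluctuations of its position, which are also reported in Ref. [1].

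The process $\eta_t$ is an independent, irreducible, finite-state Markov chain, and $\Delta$ is any real function of its state. A single state gives static disorder. A chain that advances around a long cycle gives a narrowband modulation.

Throughout, we assume that $\kappa_1,\kappa_2>0$ and that $\gamma$ is Diophantine:

$$|s_m|\ge c|m|^{-C}\quad(m\ne0),\qquad s_m=\sin\pi\gamma m,\tag{3}$$

for some $c,C>0$. Almost every $\gamma$ satisfies Eq. (3), and so does the golden mean.

**Normal diffusion at any interaction strength.** Let $X$ be the position operator, $\sigma^2=\langle X^2\rangle-\langle X\rangle^2$, and $\mathrm{PR}=(\sum_jn_j^2)^{-1}$.

**Theorem 1.** *There are a number $D\in(0,\infty)$, independent of $\beta$, $q_0$ and the initial state, and an exponent $a>0$, depending only on $\gamma$, with the following property. For all real $\beta$ and $q_0$ and every normalized initial state with $\langle X^2\rangle<\infty$, almost surely as $t\to\infty$,*

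$$\sigma^2(t)=Dt+O(t^{1-a}),\qquad \langle X\rangle_t=O(t^{1/2-a}),\tag{4}$$

$$\sum_jF\Big(\frac{j}{\sqrt{Dt}}\Big)n_j(t)\longrightarrow\int F(x)\,\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx\tag{5}$$

*for all bounded continuous $F$, and*

$$\mathrm{PR}(t)=t^{1/2+o(1)},\qquad \max_jn_j(t)=t^{-1/2+o(1)}.\tag{6}$$

The constants implicit in Eq. (4) depend on the realization. Since $\beta=0$ is allowed, $D=D_{noise}$, and the whole contribution of the interaction to $\sigma^2$ is $O(t^{1-a})$. Equation (6) excludes a surviving self-trapped core.

**The diffusion coefficient.** Let $\Gamma=(\kappa_1+\kappa_2)\sin^2\pi\gamma$ be the mean dephasing rate of a bond, and let $\Delta_{rms}^2$ be the stationary mean of $\Delta(\eta)^2$.

**Theorem 2.** *The coefficient in Theorem 1 satisfies*

$$\frac\Gamma4\le\frac1D\le\frac\Gamma4+\frac{\Delta_{rms}^2}{2\kappa_1}.\tag{7}$$

*Suppose further that $\Delta(\eta)=\Delta_0(1+Af(\eta))$, where $|\Delta_0|>2$ and $f$ has zero stationary mean, and that $\kappa_1,\kappa_2$ are fixed positive multiples of $A^2$. Then $D/A^2$ lies between two positive constants for $0<A\le1$.*

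Equation (7) gives $D=4/\Gamma$ exactly when $\Delta=0$. The last statement proves, up to constants, the law $D\propto A^2$ that Ref. [1] obtained perturbatively in the localized phase.

## Discussion

The proof separates three effects. First, global noise can lead the packet out of any self-trapped state. Second, in a dilute packet the noise averages out both the nonlinear velocity and the fluctuations between realizations. With only two white noises, this does not follow from independent dephasing of the sites. We derive it from the entropy produced in two copies of the system. Third, the density then decays fast enough that a sufficiently dilute packet has probability at least $1/2$ of staying dilute forever.

The result has limits. We do not identify the remainder in Eq. (4) with the noise-free $D_{int}$, so Eq. (1) remains empirical at intermediate times. The exponent $a$ is not optimized, and we give no useful estimate of the crossover time. The proof needs white noise in both quadratures, however weak. The Markov modulation models band-limited noise, but is not the exact protocol of Ref. [1].

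In conclusion, within the single-band mean-field model, no interaction strength changes the asymptotic diffusion coefficient or profile. Whether this persists for pure amplitude noise, $\kappa_2=0$, is left open. The bounds (7) remain finite and positive in that limit.

## Methods

**Notation and pathwise bounds.** Constants $C,c>0$ may depend on the parameters of Eq. (2), on the chain, and on fixed exponents such as $p$. Until the proof of Theorem 1 they do not depend on the initial state. Initial states have finite second moment. A star denotes conjugation, and sequences act as multiplication operators. We write

$$(S\psi)_j=\psi_{j-1},\quad T=-(S+S^*),\quad P=i[T,X]=i(S-S^*),\quad V_j=e^{iq_j},$$

and $v(j)=(v_1(j),v_2(j))=(\sin q_j,\cos q_j)$.

Put $\Phi(t)=\big(\int_0^t\Delta(\eta_r)dr+\sqrt{\kappa_1}B_1,\ \sqrt{\kappa_2}B_2\big)$ and $e_j=v(j+1)-v(j)$. Then $\tilde\psi_j=e^{i\Phi\cdot v(j)}\psi_j$ solves

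$$i\dot{\tilde\psi}_j=-e^{-i\Phi\cdot e_j}\tilde\psi_{j+1}-e^{i\Phi\cdot e_{j-1}}\tilde\psi_{j-1}+\beta n_j\tilde\psi_j.\tag{8}$$

This ordinary differential equation conserves the $\ell^2$ norm and has a unique global solution for every path $\Phi$. It gives

$$\dot n_j=J_{j-1}-J_j,\qquad J_j=2\,\mathrm{Im}\big(e^{-i\Phi\cdot e_j}\tilde\psi_j^*\tilde\psi_{j+1}\big),\qquad |J_j|\le n_j+n_{j+1}.\tag{9}$$

If $L\ge1$ and $|\log w(j+1)-\log w(j)|\le2/L$, Gronwall's inequality yields

$$\langle w\rangle_t\le e^{C|t-s|/L}\langle w\rangle_s,\qquad \|n(t)\|_\infty\le C(1+|t-s|)\|n(s)\|_\infty.\tag{10}$$

The second bound follows from the first with $w=e^{-|j-j_0|/L}$ and $L=1+|t-s|$.

We call $w>0$ an *$L$-weight* if $w(x)\le(1+|x-x'|/L)^2w(x')$ for all real $x,x'$. Such a weight obeys Eq. (10) and, by Cauchy-Schwarz,

$$|\langle fS^m\rangle|\le(1+|m|)\langle w\rangle\qquad\text{if }|f|\le w.\tag{11}$$

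Let $\mathcal G$ be the generator of the chain. For an operator $Y=Y(\eta)$ define

$$\delta_\nu Y=i\sqrt{\kappa_\nu}\,[v_\nu,Y],\qquad \mathcal LY=i[T+\Delta(\eta)v_1,Y]+\tfrac12\sum_\nu\delta_\nu^2Y+\mathcal GY.\tag{12}$$

By Itô's formula, $\langle Y(\eta_t)\rangle_t$ has drift $\langle\mathcal LY\rangle+\beta\langle i[n,Y]\rangle$. Its martingale part has variance rate

$$\sum_\nu|\langle\delta_\nu Y\rangle|^2+\sum_{\eta'\ne\eta}\mathcal G_{\eta\eta'}|\langle Y(\eta')-Y(\eta)\rangle|^2.\tag{13}$$

**Correctors.** We use the corrector method of homogenization [12] in the algebra of covariant operators [13]. Let $W_{l,m}=e^{-i\pi\gamma lm}V^lS^m$. From $VS=e^{2\pi i\gamma}SV$ one finds $W_{l,m}^*=W_{-l,-m}$ and

$$[V^{\pm1},W_{l,m}]=\pm2is_mW_{l\pm1,m},\qquad i[T,W_{l,m}]=2s_l(W_{l,m-1}-W_{l,m+1}).\tag{14}$$

Let $\mathfrak A$ be the algebra of sums $Y=\sum Y_{l,m}(\eta)W_{l,m}$ whose coefficients decay faster than any power. Let $\operatorname{tr}Y$ be the stationary mean of $Y_{0,0}$. The product $(Y,Z)=\operatorname{tr}Y^*Z$ is the $\ell^2$ product of the coefficients, averaged over $\eta$. On the resulting Hilbert space $\mathcal L$ is bounded, and $i[T,\cdot]$ and $\delta_\nu$ are antisymmetric. If $u_m$ denotes the part of $u$ with second index $m$, Eq. (14) gives

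$$\mathcal E(u):=-\mathrm{Re}(u,\mathcal Lu)\ \ge\ \tfrac12\sum_\nu\|\delta_\nu u\|^2\ \ge\ 2\min_\nu\kappa_\nu\sum_ms_m^2\|u_m\|^2.\tag{15}$$

**Lemma 1.** *If $Y\in\mathfrak A$ and $\operatorname{tr}Y=0$, then $-\mathcal Lu=Y$ has a solution $u\in\mathfrak A$. If $Y_{0,0}\equiv0$, one can take $u_{0,0}\equiv0$.*

*Proof.* The coefficient $Y_{0,0}$ lies in the range of $\mathcal G$. The rest of the $m=0$ part of $Y$ equals that of $\mathcal L\sum_{l\ne0}Y_{l,0}W_{l,1}/(2s_l)$. By Eq. (3) we may therefore assume $Y_0=0$.

Let $u=(\lambda-\mathcal L)^{-1}Y$ with $0<\lambda\le1$. We bound $u$ uniformly in $\lambda$, by a variant of the Combes-Thomas argument [14].

Call a bond $(m,m+1)$ good if $|s_m|$ and $|s_{m+1}|$ are both at least $c_0=\frac12\min(|s_1|,|s_2|)$. Since $|s_{m-m'}|\le|s_m|+|s_{m'}|$, distinct integers with $|s_m|<c_0$ are at least three apart. Thus one of any three consecutive bonds is good.

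Let $N_m$ count the good bonds between $0$ and $m$, and put $\omega_m=\min\{(1+\mu N_m)^p,\omega_{max}\}$. Pair the equation for $u$ with $\omega^2u$ and take real parts. Only $i[T,\cdot]$ changes $m$, and it contributes at most

$$\sum_m|\omega_{m+1}^2-\omega_m^2|\big(\|u_m\|^2+\|u_{m+1}\|^2\big)\le C\mu\sum_ms_m^2\omega_m^2\|u_m\|^2,$$

because $\omega$ changes only across good bonds. For small $\mu$, Eq. (15) absorbs this term. Hence

$$\sum_m s_m^2\omega_m^2\|u_m\|^2\le C\sum_{m\ne0}s_m^{-2}\omega_m^2\|Y_m\|^2 .$$

Letting $\omega_{max}\to\infty$ shows that $\|u_m\|$, $m\neq0$, decays faster than any power.

Now apply this estimate to $\Lambda u$, where $\Lambda=\min(1+|l|,l_{max})^k$. Its source is $\Lambda Y+[\Lambda,\mathcal L]u$. The commutator preserves $m$, vanishes at $m=0$, shifts $l$ by at most two, and has entries $O((1+|l|)^{k-1})$. Induction on $k$, with $l_{max}\to\infty$, gives rapid decay of $u_{l,m}$ for $m\ne0$.

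The $(l,1)$ component of the equation expresses $s_lu_{l,0}$ through coefficients already bounded. By Eq. (3), $u_{l,0}$ decays rapidly too. Finally, $(\lambda-\mathcal G)u_{0,0}=0$, so $u_{0,0}=0$. A subsequential limit as $\lambda\to0$ is the required solution. ∎

We can now define $\chi,\chi_2\in\mathfrak A$ and $D$ by

$$\mathcal L\chi=-P,\qquad D=2(P,\chi)=2\mathcal E(\chi),\qquad \mathcal L\chi_2=\tfrac D2-\tfrac i2T-P\chi.\tag{16}$$

We take $\chi$ self-adjoint, with $\chi_{0,0}=0$. These equations for the coefficients involve neither $\beta$ nor $q_0$.

For a smooth function $g$ of position and $Y\in\mathfrak A$, we shall use

$$\mathcal L(gY)=g\,\mathcal LY+i[T,g]Y,\qquad i[T,g]=g'P+\tfrac i2g''T+O(g''')S+O(g''')S^*.\tag{17}$$

**Bounds on the diffusion coefficient.** We prove Theorem 2 for the number $D$ of Eq. (16). We write $\mathcal E(\cdot,\cdot)$ for the symmetric bilinear form of $\mathcal E$ on self-adjoint elements. Note that $\|P\|^2=2$ and $\mathcal E(P)=2\Gamma$.

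The operator $-\frac12\sum\delta_\nu^2P$ is $P$ with bond $j$ multiplied by $\Gamma_j=\frac12\sum_\nu\kappa_\nu(v_\nu(j+1)-v_\nu(j))^2$. The sequence $\Gamma_j-\Gamma$ is a second harmonic of $q_j$. It therefore equals $y_{j+1}-y_j$ for a diagonal, $\eta$-independent $y\in\mathfrak A$, and

$$-\tfrac12\sum_\nu\delta_\nu^2P=\Gamma P+i[T,y].$$

Pairing $\mathcal L\chi=-P$ with $y$ gives $(i[T,y],\chi)=0$. Hence $\mathcal E(P,\chi)=\Gamma D/2$. With $r=1-\Gamma D/4$ and $\chi'=\chi-DP/4$, it follows that $\mathcal E(\chi')=Dr/2$.

Pair $\mathcal L\chi=-P$ with $P$ instead. Since $[T,P]=0$ and $(P,\delta_1P)=0$, we get

$$2r=-\kappa_1^{-1/2}(\Delta P,\delta_1\chi').$$

Cauchy-Schwarz and Eq. (15) give $4r^2\le2\Delta_{rms}^2Dr/\kappa_1$. This excludes $D=0$ and implies $0\le r\le\Delta_{rms}^2D/(2\kappa_1)$, which is Eq. (7).

The bound $D\ge cA^2$ follows from Eq. (7). For the opposite bound we use localization, as is done for local noise in Ref. [9]. Let $H_0=T+\Delta_0v_1$. For $|\Delta_0|>2$ and Diophantine $\gamma$, Ref. [15] proves

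$$\int_0^{2\pi}\sup_t|\langle j|e^{-itH_0}|0\rangle|\,dq_0\le Ce^{-c|j|}.$$

The squared Hilbert-space norm of $U_t=\int_0^te^{isH_0}Pe^{-isH_0}ds$ is the $q_0$-average of $\|Xe^{-itH_0}|0\rangle\|^2$. It is therefore bounded. A weak limit point $u$ of $t^{-1}\int_0^tU_s\,ds$ satisfies $i[H_0,u]=-P$, and so $(u,P)=0$. Pairing $\mathcal L\chi=-P$ with $u$ gives

$$\tfrac D2=\tfrac12\sum_\nu(\delta_\nu u,\delta_\nu\chi)-A\Delta_0\,(fu,i[v_1,\chi]).$$

Since $f$ has zero mean, the last term involves only the deviation of $\chi$ from its $\eta$-average. By the Poincaré inequality of the chain, this deviation has norm at most $C\mathcal E(\chi)^{1/2}$. Both terms are thus at most $CA\sqrt D$, with $C$ independent of $A$. Hence $D\le CA^2$. ∎

**Averaging by global noise.** An overbar denotes the average over the noise and over $t\in[0,\tau]$. Controlling local averages by entropy production is an idea from the theory of hydrodynamic limits [16]. We apply it to two copies of the linear system.

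**Lemma 2.** *There is $b\in(0,1/4]$, depending only on $\gamma$, with the following property. Let $\beta=0$ and $\tau\ge2$, and fix the path of $\eta$. Suppose the normalized initial state is supported in an interval of length at most $\tau$. Then, for nonrandom $|f_j(t)|\le1$ and $m\ne0$,*

$$\overline{|\langle fS^m\rangle|}\le C|m|^C\tau^{-2b},\qquad \Big|\overline{\langle nfS^m\rangle}\Big|\le C|m|^C\tau^{-1/2-2b},\tag{18}$$

*uniformly in the path.*

*Proof. Step 1: entropy.* Write $Y^{(2)}=Y\otimes1+1\otimes Y$. The state $\rho=\mathbb E(|\psi\rangle\langle\psi|)^{\otimes2}$ obeys

$$\dot\rho=-i[T^{(2)}+\Delta(\eta_t)v_1^{(2)},\rho]-\tfrac12\sum_\nu\kappa_\nu[v_\nu^{(2)},[v_\nu^{(2)},\rho]].$$

By Eq. (10), $\langle e^{|X-j_0|/\tau}\rangle_\tau\le C$ for $j_0$ in the initial support. The entropy of $\rho(\tau)$ is at most twice the Shannon entropy of $\mathbb En(\tau)$, hence at most $C\log\tau$.

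For $h>0$, the function $h\log h-(x+h)\log(x+h)$ vanishes at zero and is at most $-x\log x$. In an eigenbasis of $\rho$, with eigenvalues $p_k$, the trace of this function of $\rho$ has time derivative

$$\tfrac12\sum_{\nu,k,k'}\kappa_\nu\,|(v_\nu^{(2)})_{kk'}|^2\,(p_k-p_{k'})\log\frac{p_k+h}{p_{k'}+h}.$$

Integrate in time, use $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, and let $h\to0$ with Fatou's lemma. This gives

$$\frac1\tau\int_0^\tau\big\|[v_\nu^{(2)},\sqrt\rho\,]\big\|_{HS}^2\,dt\le C\varepsilon^2,\qquad \varepsilon=\Big(\frac{\log\tau}{\tau}\Big)^{1/2}.$$

For a bounded two-copy operator $Z(t)$ put $\Omega(Z)=\tau^{-1}\int_0^\tau\mathrm{Tr}\,\rho Z\,dt$. Writing $\rho=\sqrt\rho\sqrt\rho$ and applying Cauchy-Schwarz, we obtain

$$|\Omega([Q^{(2)},Z])|\le C\varepsilon\,\Omega(ZZ^*+Z^*Z)^{1/2},\qquad Q=v_1,\,v_2,\,V.\tag{19}$$

For constant $Z$ of operator norm at most one, integrating the equation for $\rho$ and using Eq. (19) also gives $\Omega([T^{(2)},Z])=O(\varepsilon)$. Consequently, for one-copy operators $Y,Y'$ of norm at most one,

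$$\overline{\langle[Q,Y]\rangle\langle Y'\rangle+\langle Y\rangle\langle[Q,Y']\rangle}=O(\varepsilon),\qquad Q=V,\,T.\tag{20}$$

When $Q=V$, the operators $Y,Y'$ may depend on time.

*Step 2: density correlations.* Let $z_{l,m}=\langle W_{l,m}\rangle$. Equations (14) and (20) with $Q=V$ give

$$s_m\overline{z_{l+1,m}z_{l',m'}}+s_{m'}\overline{z_{l,m}z_{l'+1,m'}}=O(\varepsilon).$$

The choices $(m,m')=(2,0),(1,-1),(1,1)$ show that, up to $O(|l|\varepsilon)$ for $l\ne0$,

$$\overline{z_{l,2}z_{-l,0}}=0,\qquad \overline{z_{l,1}z_{-l,-1}}=\overline{|z_{0,1}|^2},\qquad \overline{z_{l,1}z_{-l,1}}=(-1)^l\,\overline{z_{0,1}^2}.$$

Equation (20) with $Q=T$, $Y=W_{l,1}$ and $Y'=W_{-l,0}$ reads

$$s_l\,\overline{(z_{l,0}-z_{l,2})z_{-l,0}-z_{l,1}(z_{-l,-1}-z_{-l,1})}=O(\varepsilon).$$

Together with Eq. (3), these relations give

$$\overline{|z_{l,0}|^2}=\overline{|z_{0,1}|^2}-(-1)^l\,\overline{z_{0,1}^2}+O(\varepsilon|l|^C),\qquad l\ne0.\tag{21}$$

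Introduce the Fejér kernel $K(x)=|N^{-1}\sum_{l=0}^{N-1}e^{ilx}|^2=\sum_{|l|<N}K_le^{ilx}$. It has $0\le K_l\le1/N$ and $\sum K_l=K(0)=1$. Define

$$\Sigma_m=\sum_{j,k}n_jn_{k-m}K(q_j-q_k)=\sum_lK_l\,e^{-2\pi i\gamma lm}|z_{l,0}|^2 .$$

Take $N=\lceil\tau^{8b}\rceil$, with $b$ so small that the errors $\varepsilon N^C$ are $O(1/N)$. Then Eq. (21) yields

$$\overline{\Sigma_m}\le\big[K(2\pi\gamma m)+K(2\pi\gamma m+\pi)\big]\,\overline{|z_{0,1}|^2}+C/N.\tag{22}$$

For $m\ne0$ the bracket is at most $8/(Ns_{2m})^2$. Hence $\overline{\Sigma_m}\le C|m|^C/N$.

*Step 3: the first bound.* Equation (20) with $Q=V$, $Y=V^lfS^m$ and $Y'=(V^{l+1}fS^m)^*$ gives

$$(1-e^{-2\pi i\gamma m})\Big(\overline{|\langle V^{l+1}fS^m\rangle|^2}-\overline{|\langle V^lfS^m\rangle|^2}\Big)=O(\varepsilon).$$

On the other hand, since $K\ge0$,

$$\sum_lK_l|\langle V^lfS^m\rangle|^2\le\sum_{j,k}K(q_j-q_k)|\psi_j\psi_{j-m}\psi_k\psi_{k-m}|\le\Sigma_m .$$

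Therefore $\overline{|\langle fS^m\rangle|^2}\le C|m|^C/N$, which proves the first bound. In particular $\overline{|z_{0,1}|^2}\le C/N$, so Eq. (22) also gives $\overline{\Sigma_0}\le C/N$.

*Step 4: the second bound.* Let

$$Z=\sum_j\frac{f_j}{V_j-V_{j-m}}\,|j,j\rangle\langle j,j-m| .$$

Then $\Omega([V^{(2)},Z])=\overline{\langle nfS^m\rangle}$, while $\Omega(ZZ^*+Z^*Z)\le s_m^{-2}(\overline{\Sigma_0}+\overline{\Sigma_m})$. Equation (19) gives the bound $C|m|^C\varepsilon\tau^{-4b}$, which suffices. ∎

**Averaging in a dilute interacting packet.** The overbar now includes the average over $\eta$.

**Lemma 3.** *Let $\beta$ be arbitrary, $L$ sufficiently large and $\tau=L^{1/10}$. Suppose $\|n(0)\|_\infty\le n_*\le L^{-1/2}$. Let $w$ be an $L$-weight and $M=\langle w\rangle_0$. If $f$ depends only on time and on the path of $\eta$, and $|f|\le w$, then for $m\ne0$*

$$\overline{|\langle fS^m\rangle|}\le C|m|^C\tau^{-b}M,\qquad \Big|\overline{\langle nfS^m\rangle}\Big|\le C|m|^C\tau^{-b}n_*M.\tag{23}$$

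*Proof.* Put $R=\lceil\tau^{1/2+b}\rceil$. For $|m|>R/2$, Eqs. (10) and (11) suffice, so assume $|m|\le R/2$. By Eq. (10), every solution used below has density at most $C\tau n_*$ on $[0,\tau]$.

Let $\phi$ be the linear solution with the same initial state and noise. Duhamel's formula and Eq. (10) give

$$\|w^{1/2}(\psi-\phi)\|\le C\tau^2n_*M^{1/2}\le C\tau^{-3}M^{1/2}.$$

Replacing $\psi$ by $\phi$ thus changes the two quantities in Eq. (23) by at most $C|m|^C\tau^{-3}M$ and $C|m|^C\tau^{-2}n_*M$.

We next bound the spreading of linear solutions. Let $g(x)=(1+(x-y)^2/\tau)^{-k}$, whose derivative of order $i$ is $O(\tau^{-i/2}g)$. Equations (16) and (17) and the rapid decay of $\chi$ give

$$|\langle g'\chi\rangle|\le C\tau^{-1/2}\langle g\rangle,\qquad |\langle\mathcal L(g+g'\chi)\rangle|\le C\tau^{-1}\langle g\rangle .$$

By Gronwall's inequality, for large $\tau$ any linear solution satisfies

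$$\mathbb E|\phi_y(t)|^2\le C_k\sum_j\big(1+(j-y)^2/\tau\big)^{-k}|\phi_j(0)|^2,\qquad t\le\tau.\tag{24}$$

Divide $\mathbb Z$ into intervals $I$ of $R$ sites. Let $\phi^I$ be the linear solution whose initial state is $\psi(0)$ restricted to $I$ and its two neighboring intervals. Put $M_I=\|\phi^I\|^2$ and $w_I=\max_Iw$. Then

$$M_I\le3Rn_*,\qquad\sum_Iw_IM_I\le CM.$$

Let $d_I$ be the $\ell^2$ norm of $\phi-\phi^I$ on the sites within $R/2$ of $I$. In Eq. (24) for this difference only distances $|j-y|\ge R/2$ occur, and for these $(j-y)^2/\tau\ge c|j-y|^{2b}$. A large fixed $k$ therefore gives $\mathbb E\sum_Iw_Id_I^2\le C\tau^{-4}M$.

In the terms with $j\in I$, replace $\phi$ by $\phi^I$. For the quadratic quantity the expected error is at most

$$C\sum_Iw_I\,\mathbb E\big[d_I(M_I^{1/2}+d_I)\big]\le C\tau^{-2}M.$$

For the quartic one it is at most $C\tau n_*$ times this. Finally, apply Lemma 2 to each normalized $\phi^I$. The resulting bounds are $C|m|^C\tau^{-2b}\sum w_IM_I$ and $C|m|^C\tau^{-1/2-2b}\sum w_IM_I^2$. These imply Eq. (23). ∎

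**The diffusion equation on one scale.** Set $\theta=b/20$. Suppose that $t_0\ge2$ and $\|n(0)\|_\infty\le t_0^{-1/2}$, and define

$$\zeta=\inf\{t:\|n(t)\|_\infty\ge(t+t_0)^{-(1-\theta)/2}\}.\tag{25}$$

The constants in the next two lemmas do not depend on $t_0$.

**Lemma 4.** *Let $1\le L^2\le s+t_0$, $0\le s\le t\le s+L^2$ and $\tau=L^{1/10}$. Let $w$ be an $L$-weight. Let $g(x,r)$ grow at most quadratically in $x$ and satisfy, for $r\in[s,t]$,*

$$\partial_rg+\tfrac D2g''=0,\qquad|\partial_x^kg|\le L^{-k}w\quad(k=1,\dots,4).$$

*Then for $p\ge3$,*

$$\mathbb E\big[1_{\zeta\ge t}\,|\langle g\rangle_t-\langle g\rangle_s|^p\big]\le CL^{-p\theta}\,\frac{\tau}{L^2}\sum_r\mathbb E\big[1_{\zeta\ge r}\langle w\rangle_r^p\big],\tag{26}$$

*where $r$ runs over the at most $2L^2/\tau$ points $s,s+\tau,\dots$ in $[s,t]$.*

*Proof.* Equation (9) gives $|d\langle g\rangle/dr|\le CL^{-1}\langle w\rangle$. With Eq. (10), this settles bounded $L$.

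For large $L$ put $G=g+g'\chi+g''\chi_2$. By Eqs. (16) and (17), the terms with $g'$ and $g''$ cancel in $(\partial_r+\mathcal L)G$. Equation (11) then gives

$$|\langle G-g\rangle|\le CL^{-1}\langle w\rangle,\qquad|\langle(\partial_r+\mathcal L)G\rangle|\le CL^{-3}\langle w\rangle .$$

Consider a block $[r,r+\tau]\subset[s,t]$ with $\zeta\ge r$. Lemma 3 applies from time $r$, with $n_*=L^{-1+\theta}$, $M=\langle w\rangle_r$ and $\tau^{-b}=L^{-2\theta}$. Let $d_r=\langle G\rangle_{r+\tau}-\langle G\rangle_r$, and let $\mathbb E_r$ be the expectation given the past. We claim that

$$|d_r|\le C\tau L^{-1}M,\qquad|\mathbb E_rd_r|\le C\tau L^{-2-\theta}M,\qquad\mathbb E_r|d_r|^2\le C\tau L^{-2-2\theta}M^2.\tag{27}$$

The first bound follows from the pathwise estimates above.

For the second, $\langle[n,g''\chi_2]\rangle=O(L^{-2}\tau n_*M)$ is negligible. The term $\langle[n,g'\chi]\rangle$ is $L^{-1}$ times a rapidly convergent sum of expressions $\langle nfS^m\rangle$ with $m\ne0$, and of their conjugates. By Lemma 3 its average is $O(L^{-1}\tau^{-b}n_*M)=O(L^{-2-\theta}M)$.

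For the third, the integrated drift is pathwise $O(\tau^2L^{-1}n_*M)$, whose square is negligible. In the variance rate (13), $g$ does not contribute, and $g''\chi_2$ contributes $O(L^{-4}M^2)$. Neither $\delta_\nu\chi$ nor $\chi(\eta')-\chi(\eta)$ has a $(0,0)$ coefficient. With $f=Lg'$, it thus suffices to show

$$\overline{|\langle fW_{l,m}\rangle|^2}\le C(|l|+|m|)^C\tau^{-b}M^2,\qquad(l,m)\ne(0,0).\tag{28}$$

For $m\ne0$ this follows from Eqs. (10), (11) and (23).

For $m=0$, let $y_k=\langle fW_{l,k}\rangle$. The process $y_0$ is differentiable, with $\dot y_0=2s_l(y_{-1}-y_1)+O(M/L)$. The drift of $y_1$ is $2s_ly_0+O(M/L+\tau n_*M)$, plus boundedly many terms $\langle fW_{l',m'}\rangle$ with $m'\in\{1,2\}$ and bounded coefficients. Integrate the product rule for $y_0^*y_1$ over the block and apply Eq. (23). The result is

$$2|s_l|\,\overline{|y_0|^2}\le CM^2\big(\tau^{-1}+\tau^{-b}+L^{-1}+\tau n_*\big).$$

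This proves Eq. (28), and hence Eq. (27).

Now sum $1_{\zeta\ge r}d_r$ over the complete blocks, separating the conditional means. The centered terms $\xi_r$ obey the Rosenthal-Burkholder inequality [17],

$$\mathbb E\Big|\sum\xi_r\Big|^p\le C\,\mathbb E\Big(\sum\mathbb E_r|\xi_r|^2\Big)^{p/2}+C\sum\mathbb E|\xi_r|^p .$$

By Eq. (27) and Hölder's inequality, the contributions of the means and variances are bounded by the right side of Eq. (26). So are the last sum, the final incomplete block and the boundary terms $\langle G-g\rangle$, since $(\tau/L)^p\le L^{-p\theta}\tau/L^2$ for $p\ge3$. ∎

**Decay of the density.**

**Lemma 5.** *If $\|n(0)\|_\infty\le t_0^{-1/2}$ and $p\ge3$, then*

$$\mathbb E\Big[1_{\zeta\ge t}\sum_jn_j(t)^p\Big]\le C(t+t_0)^{-(p-1)/2}.\tag{29}$$

*Moreover, $\mathbb P(\zeta<\infty)\le C/t_0$.*

*Proof.* Let $h_u$ be the centered Gaussian density of variance $Du$. For $u\ge1$ define

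$$\mathcal N(u,s)^p=\mathbb E\Big[1_{\zeta\ge s}\int\Big(\sum_jh_u(j-y)n_j(s)\Big)^pdy\Big].$$

Apply Lemma 4 on $[s',s]$, where $s'=\max(0,s-u)$, with

$$L=\sqrt u,\qquad g(x,r)=h_{u+s-r}(x-y),\qquad w(x)=CL^{-1}(1+|x-y|/L)^{-2}.$$

This weight is at most $C\sum_{k\in\mathbb Z}(1+|k|)^{-2}h_{2u}(x-y-kL)$. Integrating over $y$ and using Minkowski's inequality gives, for $u\le s'+t_0$,

$$\mathcal N(u,s)\le\mathcal N(u+s-s',s')+Cu^{-\theta/2}\sup_{s'\le r\le s}\mathcal N(2u,r).\tag{30}$$

Fix $t$ and put $E=(t+t_0)^{-(p-1)/(2p)}$. Let $k_*$ be the largest integer with $2^{k_*}\le(t+t_0)/2$. Let $\mathcal N_k$ be the supremum of $\mathcal N(2^k,s)$ over $\max(0,t-2^k)\le s\le t$. Normalization gives $\mathcal N_{k_*}\le\|h_{2^{k_*}}\|_p\le CE$.

For $0\le k<k_*$ and $u=2^k$, the condition $u\le s'+t_0$ holds. If $s\ge u$, the first term on the right of Eq. (30) is at most $\mathcal N_{k+1}$. Otherwise $s'=0$ and $t\le t_0$, and Young's inequality bounds that term by $C\|n(0)\|_p\le CE$. Hence

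$$\mathcal N_k\le(1+C2^{-k\theta/2})\max(\mathcal N_{k+1},CE).$$

The product of the prefactors converges, so $\mathcal N(1,t)\le CE$. Since $h_1\ge c$ on $[-\frac12,\frac12]$, Eq. (29) follows.

If $k\le\zeta<k+1$, Eq. (10) forces $\|n(k)\|_\infty\ge c(k+t_0)^{-(1-\theta)/2}$. By Eq. (29) with $p=5/\theta$, this event has probability at most $C(k+t_0)^{-2}$. Summing over $k$ completes the proof. ∎

**Escape from self-trapping.** We combine a control argument, in the spirit of the support theorem [18], with a two-point functional of interaction Morawetz type [19].

**Lemma 6.** *For every $n_*\in(0,1)$ and every normalized initial state, almost surely $\|n(t)\|_\infty\le2n_*$ at some finite time.*

*Proof.* Treat $\Phi$ in Eq. (8) as a control, held constant for a short time $h$. Choose it at random, as the sum of three independent vectors uniformly distributed on circles. Then $\mathbb Ee^{i\Phi\cdot e}$ is a product of three Bessel functions of $|e|$. We fix the radii so that it vanishes for $|e|=2|s_1|,\ 4|s_1|,\ 2|s_2|$. These are the lengths of $e_j$, $2e_j$ and $e_j+e_{j+1}$.

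By Eq. (8), $\dot J_j$ is $2(n_j-n_{j+1})$ plus terms carrying the phases $e^{\pm i\Phi\cdot e_j}$ or $e^{\pm i\Phi\cdot(e_j+e_{j\pm1})}$. At the start of the step, therefore,

$$\mathbb EJ_j=0,\qquad\mathbb EJ_j^2=2n_jn_{j+1},\qquad\mathbb E\ddot n_j=2(n_{j+1}-2n_j+n_{j-1}).$$

For $0<\mu\le1$ let $\mathcal F=\sum_{j,k}e^{-\mu|j-k|}n_jn_k\in[0,1]$. The second difference of $e^{-\mu|j|}$ is $-2\sinh\mu$ at $j=0$ and zero elsewhere, up to a uniform error $O(\mu^2)$. Also $\sum|J_j|\le2$, and the first three time derivatives of $n$ are uniformly bounded in $\ell^1$. Taylor expansion and summation by parts give

$$\mathbb E\mathcal F(h)-\mathcal F(0)\le h^2\Big[-2\sinh\mu\sum_j(n_{j+1}-n_j)^2+C\mu^2\Big]+Ch^3 .$$

If $\|n\|_\infty>n_*$, the density falls to $n_*/2$ or less within $3/n_*$ sites of its maximum. Hence $\sum(n_{j+1}-n_j)^2\ge n_*^3/12$. Choose $\mu$ small, and then $h$. For every such state, some $\Phi$ in a fixed disc lowers $\mathcal F$ by a fixed amount.

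Since $\mathcal F\in[0,1]$, a bounded number of steps reaches $\|n\|_\infty\le n_*$. This happens before a time $t_*$ independent of the initial state. The step controls involved lie in a compact subset of $L^1([0,t_*];\mathbb R^2)$.

By Gronwall's inequality, the solution of Eq. (8) is Lipschitz in $\Phi\in L^1$, uniformly over normalized initial states. The paths $\int_0^t\Delta(\eta_r)dr$ also lie in a compact set. The law of $(\sqrt{\kappa_1}B_1,\sqrt{\kappa_2}B_2)$ gives positive probability to every $L^1$ ball. By a finite covering, this probability has a positive lower bound for balls of fixed radius centered in a compact set.

The actual evolution thus reaches $\|n\|_\infty\le2n_*$ before $t_*$ with a probability bounded below, uniformly in the initial state. The Markov property completes the proof. ∎

**Proof of Theorem 1.** Fix $t_0$ so large that $\mathbb P(\zeta<\infty)\le1/2$ in Lemma 5. Assume first that $\|n(0)\|_\infty\le t_0^{-1/2}$. We prove Eqs. (4)–(6) almost surely on $\{\zeta=\infty\}$. For a quantity at time $t$, the symbol $\|\cdot\|_p$ now denotes its $L^p$ norm on the event $\{\zeta\ge t\}$.

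Put $t_k=(2^k-1)t_0$ and $L_k^2=2^kt_0$. Lemma 4 applies with $L=L_k$ on $[t_k,t]$, for every $t\in[t_k,t_{k+1}]$.

*First moment.* The choice $g=x/L_k$, $w=1$ gives $\|\langle X\rangle_t-\langle X\rangle_{t_k}\|_p\le CL_k^{1-\theta}$.

*Second moment.* Let $Q_k=\sup_{r\le t_k}\|\langle X^2\rangle_r\|_p$, which is finite by Eq. (10). The choice $g=(x^2-Dr)/(2L_k^2)$, $w=1+|x|/L_k$ gives

$$\|\langle X^2\rangle_t-\langle X^2\rangle_{t_k}-D(t-t_k)\|_p\le CL_k^{-\theta}(L_k^2+Q_{k+1}).$$

For large $k$ this implies $Q_{k+1}\le\frac32Q_k+CL_k^2$. Hence $Q_k\le CL_k^2$, and the right side above is $O(L_k^{2-\theta})$.

*Characteristic function.* Fix a final time $t\ge t_0$ and a real $\lambda$. On each of the intervals up to $t$ take

$$g(x,r)=\exp\big[i\lambda x/\sqrt t-D\lambda^2(t-r)/(2t)\big],\qquad w=C_\lambda L_k/\sqrt t .$$

The error on the $k$th interval is $O(L_k^{1-\theta}/\sqrt t)$.

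Summing over the intervals in the three cases, we find for every $p\ge3$

$$\Big\|\frac{\langle X\rangle_t}{\sqrt t}\Big\|_p+\Big\|\frac{\langle X^2\rangle_t}{t}-D\Big\|_p+\Big\|\langle e^{i\lambda X/\sqrt t}\rangle_t-e^{-D\lambda^2/2}\Big\|_p\le Ct^{-\theta/2}.$$

Take $p$ large. By the Borel-Cantelli lemma, the three quantities are almost surely $O(t^{-\theta/4})$ along integer times on $\{\zeta=\infty\}$. Equations (9) and (10) bound their variation between consecutive integers by $O(t^{-1/2})$. This proves Eq. (4) with $a=\theta/4$. Convergence for all rational $\lambda$, together with the second-moment bound, proves Eq. (5).

Likewise, Eq. (29) for arbitrarily large $p$, with Eq. (10), gives $\sum n_j^2\le\|n\|_\infty\le t^{-1/2+o(1)}$. Conversely, at least $3/4$ of the norm lies on at most $4\sigma+1$ sites, so $\sum n_j^2\ge c/(1+\sigma)$. This proves Eq. (6).

For a general initial state, wait until $\|n\|_\infty\le t_0^{-1/2}$, which happens by Lemma 6, and restart the clock. If the corresponding $\zeta$ is finite, repeat from that time. By the strong Markov property, each attempt has conditional probability at least $1/2$ that $\zeta=\infty$. Almost surely, some attempt begun at a finite time succeeds. A finite shift of time does not affect Eqs. (4)–(6). ∎
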